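# A Common Code for a Source Coding Problem and the Semi-Deterministic Broadcast Channel with Rate-Limited Cooperation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldfeld, Permuter and Kramer determined the rate regions of two dual problems: Wyner-Ahlswede-Körner (WAK) empirical coordination with one-sided encoder cooperation, and the semi-deterministic broadcast channel (SD-BC) with one-sided decoder cooperation. A short, self-contained proof of both results is given. One code, made of five random bin indices, serves both problems. Exchanging the roles of its terminals and flipping the sign of one small parameter turns the source code into the channel code. No typical sets, covering lemmas or Fourier-Motzkin elimination are needed. Both converses follow from one lemma, and so do both sets of cardinality bounds. The SD-BC theorem is proved exactly as originally stated. The cardinality bounds originally stated for the WAK problem are shown to be false, and that theorem is proved with corrected bounds.

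## I. Introduction

A rate-limited link between two terminals is a basic model of cooperation in networks [2]. In source coding, such a link between the encoders was studied by Kaspi and Berger [3]. Goldfeld, Permuter and Kramer [1] added it to the WAK problem [4], [5] and required the decoder's output to be empirically coordinated [6] with both sources. Their model extends that of Berger and Yeung [7] and is a special case of the triangular network in [8].

The dual channel model is an SD-BC in which the deterministic receiver can send a message to the other receiver. The SD-BC without this link was solved in [9], [10], and cooperating receivers were considered in [11]. The capacity region with the link is derived in [1], where it is also obtained from the relay-BC theorem of Liang and Kramer [12]. The later inner bounds of Farsani and Yu [13] contain that of [1] and also rest on Marton coding.

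The two problems are treated separately in [1]. For the source problem, each of two corner points has its own scheme. For the channel, a three-auxiliary inner bound for general BCs is derived by rate-splitting, superposition coding, Marton coding and Fourier-Motzkin elimination, and is then specialized. Each converse is a separate computation, and the proofs of the cardinality bounds are omitted.

Here the duality is used to do the work once. We build a single code with explicit bin rates and attach a number, the *excess*, to each subset of three random variables. The channel encoder succeeds when the empty set has the largest excess. The source decoder succeeds when the full set does. Both regions are read off the same list of numbers. A single set of entropy relations gives both converses.

The tools are known. Nested random binning with posterior sampling is the method of Yassaee, Aref and Gohari [14], [15], and related hash-based codes are due to Muramatsu and Miyake [16]. Lemma 5 combines the main theorem of [14] with the Slepian-Wolf theorem [17], and its short proof follows the Jensen-inequality arguments of [14], [15]. The telescoping identity is classical [18], [19]. The auxiliaries of the converse and the erasure step in Appendix B are taken from [1]. Point-to-point operational duality appears in [20], and a duality between non-cooperative relatives of our two problems appears in [21]. The contribution of this paper is the common code and common converse, an elementary cardinality argument, and the correction in Proposition 2. The only coding theorem used without proof is Shannon's, in a degenerate case.

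Section II defines the problems and Section III states the results. Section IV develops the code and the entropy relations that the problems share. Section V concludes, and the appendices complete the proofs.

## II. Preliminaries and Problem Definitions

All alphabets are finite and logarithms are to base 2. Boldface letters denote sequences of length $n$. We write $A_i^j=(A_i,\dots,A_j)$, $A^j=A_1^j$, $[1:x]=\{1,\dots,\lfloor x\rfloor\}$ and $x^+=\max\{x,0\}$. The total variation (TV) distance between probability mass functions (PMFs) is $\|P-Q\|$. An index of rate $\rho$ takes values in $[1:2^{n\rho}]$.

### A. The WAK Coordination Problem with Encoder Cooperation

The sources $(\mathbf X_1,\mathbf X_2)$ are i.i.d. according to $Q_{X_1,X_2}$. A *target* is a PMF $P_{X_1,X_2,Y}$ with this marginal under which $X_1=f(Y)$ for some function $f$.

**Definition 1 (Coordination Code and Region).** Encoder 1 maps $\mathbf X_1$ to indices $T_{12}$ and $T_1$ of rates $R_{12}$ and $R_1$. Encoder 2 maps $(\mathbf X_2,T_{12})$ to an index $T_2$ of rate $R_2$. The decoder maps $(T_1,T_2)$ to $\mathbf Y$. A triple $(R_{12},R_1,R_2)$ is achievable if, for all $\epsilon,\delta>0$, there are codes of arbitrarily large length for which the empirical PMF of $(\mathbf X_1,\mathbf X_2,\mathbf Y)$ is within TV distance $\delta$ of the target with probability at least $1-\epsilon$. The closure of the set of achievable triples is $\mathcal R_{\rm WAK}$.

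For this problem, a PMF is *admissible* if it has the form $Q_{X_1,X_2}P_{V|X_1}P_{U|X_2,V}P_{Y|X_1,U,V}$.

### B. The SD-BC with Decoder Cooperation

The channel is memoryless. Its input is $X$, and its outputs are $Y_1=f(X)$ and $Y_2\sim Q_{Y_2|X}$.

**Definition 2 (Channel Code and Region).** The encoder maps independent uniform messages $M_1,M_2$ of rates $R_1,R_2$ to $\mathbf X$. Decoder 1 maps $\mathbf Y_1$ to an estimate of $M_1$ and to an index $M_{12}$ of rate $R_{12}$. Decoder 2 estimates $M_2$ from $(\mathbf Y_2,M_{12})$. A triple is achievable if there are codes whose lengths tend to infinity and whose average error probabilities tend to zero. The closure of the set of achievable triples is $\mathcal C_{\rm BC}$.

For this problem, a PMF is *admissible* if it has the form $P_{V,U,X}\,\mathbb 1_{\{Y_1=f(X)\}}Q_{Y_2|X}$.

## III. Main Results

**Theorem 1 (WAK Coordination-Capacity Region).** *$\mathcal R_{\rm WAK}$ is the union, over admissible PMFs that have the target as a marginal, of the triples in $\mathbb R_+^3$ with*

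$$
\begin{aligned}
R_{12}&\ge I(V;X_1|X_2)\\
R_1&\ge H(X_1|V,U)\\
R_2&\ge I(U;X_2|X_1,V)\\
R_1+R_2&\ge H(X_1|V,U)+I(V,U;X_1,X_2).
\end{aligned}\tag{1}
$$

*The region is convex. It suffices to take $|\mathcal V|\le N+3$ and $|\mathcal U|\le N$, where $N\le|\mathcal X_2||\mathcal Y|$ is the size of the support of the target.*

The proof is in Appendix A. This is Theorem 1 of [1], except that the alphabet bounds stated there are $|\mathcal V|\le|\mathcal X_1|+3$ and $|\mathcal U|\le|\mathcal V||\mathcal X_2|+3$. Those bounds cannot be kept, as Appendix D shows.

**Proposition 2 (Dependence on the Output Alphabet).** *For every $m$, there are a target with $|\mathcal X_1|=1$ and $|\mathcal X_2|=2$, and a triple in its region, such that every PMF in Theorem 1 that satisfies (1) for this triple has $|\mathcal V||\mathcal U|\ge m$.*

For these alphabets, the bounds of [1] would give $|\mathcal V||\mathcal U|\le 44$.

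**Theorem 3 (SD-BC Capacity Region [1]).** *$\mathcal C_{\rm BC}$ is the union, over admissible PMFs, of the triples in $\mathbb R_+^3$ with*

$$
\begin{aligned}
R_1&\le H(Y_1)\\
R_2&\le I(V,U;Y_2)+R_{12}\\
R_1+R_2&\le H(Y_1|V,U)+I(U;Y_2|V)+I(V;Y_1)\\
R_1+R_2&\le H(Y_1|V,U)+I(V,U;Y_2)+R_{12}.
\end{aligned}\tag{2}
$$

*The region is convex. It suffices to take $|\mathcal V|\le|\mathcal X|+3$ and $|\mathcal U|\le|\mathcal X|$.*

The proof is in Appendix B. It also yields the alternative description through which [1] expresses the duality.

**Corollary 4 (Dual Form [1]).** *The union in Theorem 3 is unchanged if the last inequality in (2) is replaced by $R_{12}\ge I(V;Y_1)-I(V;Y_2)$.*

## IV. Channel and Source Duality

### A. Common Notation

Let $(A,B,Z)$ stand for $(X_1,X_2,Y)$ in the WAK problem and for $(Y_1,Y_2,X)$ in the SD-BC. Put $W=(V,U)$ and

$$
\Delta=I(V;A)-I(V;B),\quad \Gamma=I(U;B|V)-I(U;A|V),\quad \Lambda=I(V;A)+I(U;B|V).
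$$

The chain rule gives

$$
\Lambda=I(W;B)+\Delta,\qquad \Lambda+H(A|W)=H(A)+\Gamma. \tag{3}
$$

In the WAK problem, $V-A-B$ and $U-(B,V)-A$ are Markov chains, so (1) reads

$$
R_{12}\ge\Delta,\quad R_1\ge H(A|W),\quad R_2\ge\Gamma,\quad R_1+R_2\ge H(A)+\Gamma. \tag{4}
$$

By (3), the bounds in (2) read

$$
R_1\le H(A),\quad R_2\le I(W;B)+R_{12},\quad R_1+R_2\le H(A)+\Gamma-(\Delta-R_{12})^+. \tag{5}
$$

At $R_{12}=\Delta$, both systems have the corner points $(R_1,R_2)=(H(A),\Gamma)$ and $(H(A|W),\Lambda)$.

### B. A Common Code

**Lemma 5 (Binning).** *Let $(\mathbf S,\mathbf D)$ consist of $n$ i.i.d. copies of $(S_1,\dots,S_k,D)$. Independently of these, let $C=(h_1,\dots,h_k)$ be independent uniformly random functions $h_j:\mathcal S_j^n\to[1:L_j]$, where $\frac1n\log L_j\to\rho_j$. Let $K=(h_j(\mathbf S_j))_{j=1}^k$. Define the excess of $J\subseteq[1:k]$ by*

$$
e(J)=\sum_{j\in J}\rho_j-H(S_J|D),\qquad e(\emptyset)=0 .
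$$

*(a) If $\emptyset$ is the only maximizer of $e$, then $\|P_{C,\mathbf D,K}-P_{C,\mathbf D}\times\mathrm{Unif}\|\to0$.*

*(b) If $[1:k]$ is the only maximizer of $e$, then a sample from the conditional PMF of $\mathbf S$ given $(C,\mathbf D,K)$ equals $\mathbf S$ with probability tending to one.*

*Proof.* Let $L_J=\prod_{j\in J}L_j$ and $L=L_{[1:k]}$. Let $a_J=L_J\,P(\mathbf S_J|\mathbf D)$, with $a_\emptyset=1$. Let $\pi=P(K|C,\mathbf D)$ be the conditional mass of the bin that contains $\mathbf S$.

A sequence that agrees with $\mathbf S$ in exactly the components $J$ falls in this bin with probability $L_J/L$. Such sequences have total conditional mass at most $P(\mathbf S_J|\mathbf D)$. Hence

$$
\mathbb E[L\pi\mid\mathbf S,\mathbf D]\le\sum_J a_J .
$$

By the law of large numbers, $\frac1n\log a_J\to e(J)$ in probability. If $G$ is the only maximizer, then $\sigma=\sum_Ja_J/a_G\ge1$ tends to 1 in probability. Put $\xi=a_G/(L\pi)$. Jensen's inequality for $x^{-1/2}$, applied given $(\mathbf S,\mathbf D)$, yields

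$$
\mathbb E\sqrt\xi\ \ge\ \mathbb E\,\sigma^{-1/2}\to1 .
$$

If $G=\emptyset$, let $p$ and $q$ be the two PMFs in (a). Then $\xi=q/p$, so $\mathbb E\sqrt\xi=\sum\sqrt{pq}$. By Cauchy-Schwarz, $\|p-q\|^2\le1-(\sum\sqrt{pq})^2\to0$.

If $G=[1:k]$, then $\xi$ is the posterior probability of the true $\mathbf S$. The sample is therefore correct with probability $\mathbb E\xi\ge(\mathbb E\sqrt\xi)^2\to1$. ∎

For a single index, (a) applies when its excess is negative and (b) applies when it is positive.

**Reference System:** Fix an admissible PMF, a rate triple, and a real $\eta$ such that

$$
r=H(V|A)+\eta,\qquad r'=H(U|V,B)+\eta
$$

are positive. Take $n$ i.i.d. copies of $(V,U,A,B,Z)$. Take also five independent uniformly random functions, collectively denoted by $C$, which define the following indices.

| Index | $F=h(\mathbf V)$ | $T=h_{12}(\mathbf V)$ | $F'=h'(\mathbf W)$ | $K_2=h_2(\mathbf W)$ | $K_1=h_1(\mathbf A)$ |
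|---|---|---|---|---|---|
| Rate | $r$ | $R_{12}$ | $r'$ | $R_2$ | $R_1$ |

To *draw* a sequence given some variables means to sample it from its conditional PMF in this system, given those variables and $C$. An arbitrary rule is used on conditions of probability zero.

**Terminals:** In operation, three nodes share $C$ and independent *uniform* values of $F$ and $F'$.

- **Node 0** receives $(K_1,K_2)$. It draws $(\mathbf V,\mathbf W,\mathbf A)$ given $(F,F',K_1,K_2)$ (draw 0) and outputs $\mathbf Z\sim P^n_{Z|W,A}$.
- **Node 1** receives $\mathbf A$. It draws $\mathbf V$ given $(\mathbf A,F)$ (draw 1), sends $T=h_{12}(\mathbf V)$ to Node 2, and outputs $h_1(\mathbf A)$.
- **Node 2** receives $(\mathbf B,T)$. It draws $\mathbf V$ given $(\mathbf B,F,T)$ (draw 2), then draws $\mathbf W$ given $(\mathbf B,\mathbf V,F')$ (draw 3), and outputs $h_2(\mathbf W)$.

| | Node 0 | Node 1 | Node 2 | Sign of $\eta$ |
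|---|---|---|---|---|
| WAK problem | Decoder | Encoder 1 | Encoder 2 | negative |
| SD-BC | Encoder | Decoder 1 | Decoder 2 | positive |

The shared and local randomness is independent of the sources, messages and channel noise. It can therefore be fixed so that the error probability is at most its average, which gives a deterministic code. Only the average has to be bounded.

**Excesses:** Two indices of the same sequence together form one random bin index. Draws 1, 2 and 3 thus involve one index each, and their excesses are, respectively,

$$
\eta,\qquad R_{12}-\Delta+\eta,\qquad \eta . \tag{6}
$$

Draw 0 involves the variables $V,W,A$, with indices $F$, $(F',K_2)$, $K_1$ and no side information. Substituting $r,r'$ and using (3) gives

$$
\begin{aligned}
e(V)&=\eta-I(V;A), & e(V,W)&=R_2-\Lambda+2\eta,\\
e(A)&=R_1-H(A), & e(V,W,A)&=R_1+R_2-H(A)-\Gamma+2\eta,\\
e(V,A)&=R_1-H(A)+\eta .
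\end{aligned}\tag{7}
$$

The two remaining nonempty sets are never maximizers, because $e(W)=e(V,W)-r$ and $e(W,A)=e(V,W,A)-r$.

### C. A Common Converse

**Lemma 6 (Single-Letterization).** *Let $(\mathbf A,\mathbf B,M)$ have any joint PMF, and let $T$ be a function of $\mathbf A$. Let $I$ be uniform on $[1:n]$ and independent of everything else. Set*

$$
A=A_I,\quad B=B_I,\quad V=(I,T,A^{I-1},B_{I+1}^n),\quad U=M .
$$

*Then $\mu_A=nH(A)-H(\mathbf A)$ and $\mu_B=nH(B)-H(\mathbf B)$ are nonnegative, and*

$$
H(\mathbf A|M)\ge nH(A|W),\qquad H(\mathbf B|T,M)\ge nH(B|W), \tag{8}
$$

$$
H(T|\mathbf B)=n\Delta-\mu_A+\mu_B, \tag{9}
$$

$$
H(M|\mathbf A)-H(M|T,\mathbf B)=n\Gamma . \tag{10}
$$

*Proof.* The signs of $\mu_A,\mu_B$ and the inequalities (8) follow from the chain rule, since conditioning does not increase entropy. For any random variable $G$, summing $H(A^i,B_{i+1}^n|G)-H(A^{i-1},B_i^n|G)$ over $i$ gives

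$$
H(\mathbf A|G)-H(\mathbf B|G)=\sum_{i=1}^n\big[H(A_i|G,A^{i-1},B_{i+1}^n)-H(B_i|G,A^{i-1},B_{i+1}^n)\big].
$$

For $G=T$, this says $H(\mathbf A)-H(\mathbf B)-H(T|\mathbf B)=n[H(A|V)-H(B|V)]$, which is (9). Subtracting the case $G=T$ from the case $G=(T,M)$ gives $I(M;\mathbf B|T)-I(M;\mathbf A|T)=n\Gamma$, which is (10). ∎

## V. Summary and Concluding Remarks

The cooperative WAK problem and the cooperative SD-BC are solved by the same three terminals. In the source problem, Nodes 1 and 2 generate the auxiliary sequences and Node 0 recovers them. In the channel problem, Node 0 generates them and Nodes 1 and 2 recover them. The two cases correspond to the two extreme maximizers in (7).

The converses are related in the same way. In both, $H(M|T,\mathbf B)$ is negligible, so (10) evaluates $H(\mathbf A,M)$. This entropy bounds the sum rate from below for the sources and from above for the channel.

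## Appendix A: Proof of Theorem 1

Convexity and the alphabet bounds are proved in Appendix C.

### A. Achievability

Since $\mathcal R_{\rm WAK}$ is closed, assume that the inequalities in (4) are strict. Appending independent fair bits to $V$ and to $U$ does not change (4). We may therefore assume $H(V|A)\ge1$ and $H(U|V,B)\ge1$.

Choose $\eta<0$ close to zero. By (6), Lemma 5(a) applies to draws 1 and 3, and Lemma 5(b) applies to draw 2. By (7) and (3), $e(V,W,A)$ exceeds $e(\emptyset)$, $e(A)$, $e(V,A)$ and $e(V,W)$ by the respective positive amounts

$$
R_1+R_2-H(A)-\Gamma+2\eta,\quad R_2-\Gamma+2\eta,\quad R_2-\Gamma+\eta,\quad R_1-H(A|W).
$$

Also $e(V)<e(\emptyset)$. Hence Lemma 5(b) applies to draw 0.

The chains $V-A-B$ and $U-(B,V)-A$ show that, given $C$, the reference PMF factors as

$$
Q^n(\mathbf a,\mathbf b)\,P(f|\mathbf a)\,P(\mathbf v|\mathbf a,f)\,P(f'|\mathbf b,\mathbf v)\,P(\mathbf w|\mathbf b,\mathbf v,f'). \tag{11}
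$$

Suppose for now that draw 3 uses the sequence $\mathbf V$ of Node 1. The code then produces (11) with $P(f'|\mathbf b,\mathbf v)$ and $P(f|\mathbf a)$ replaced by uniform PMFs. By Lemma 5(a), making these two replacements in this order changes the joint PMF, including $C$, by $o(1)$ in TV. Probabilities may thus be computed in the reference system.

There, with probability tending to one, draw 2 returns $\mathbf V$ and draw 0 returns $(\mathbf V,\mathbf W,\mathbf A)$. The first fact removes our supposition at a cost of $o(1)$. The second, together with the chain $Y-(W,A)-B$, shows that the PMF of $(\mathbf X_1,\mathbf X_2,\mathbf Y)$ is within $o(1)$ of the i.i.d. target. The law of large numbers completes the proof.

### B. Converse

Take a sequence of codes with $\epsilon,\delta\to0$ and $n\to\infty$. Apply Lemma 6 with $T=T_{12}$ and $M=T_2$, and put $Y=Y_I$. Here $\mu_A=\mu_B=0$ and $H(M|T,\mathbf B)=0$.

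The PMF of $(A,B,Y)$ is the expected empirical PMF, so it tends to the target. Under the target $H(A|Y)=0$. By continuity, $H(\mathbf A|T_1,M)\le nH(A|Y)=o(n)$. Now (8)-(10) give

$$
\begin{aligned}
nR_{12}&\ge H(T|\mathbf B)=n\Delta,\\
nR_1&\ge H(T_1|M)\ge H(\mathbf A|M)-o(n)\ge nH(A|W)-o(n),\\
nR_2&\ge H(M|\mathbf A)=n\Gamma,\\
n(R_1+R_2)&\ge H(T_1,M)\ge H(\mathbf A,M)-o(n)=n[H(A)+\Gamma]-o(n).
\end{aligned}
$$

To check admissibility, fix $I=i$ and let $G=A_{i+1}^n$. Conditioning on $(V,A,G)$ is the same as conditioning on $(\mathbf A,B_{i+1}^n)$. Under this conditioning, $B$ and $B^{i-1}$ are independent, $B\sim Q(\cdot|A)$, and the PMF of $B^{i-1}$ depends only on $A^{i-1}$, which is part of $V$. Moreover, $U$ is a function of $(B^{i-1},B,V)$, and $Y$ is a function of $(V,A,G,U)$. The joint PMF is therefore

$$
P(v,a,g)\,Q(b|a)\,P(u|b,v)\,P(y|v,a,g,u).
$$

Summing over $g$ gives the admissible form. This form persists after averaging over $I$, because $I$ is part of $V$.

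By Lemma 7 in Appendix C, the auxiliary alphabets can be bounded independently of $n$. The admissible PMFs on fixed alphabets form a compact set. Any limit point has the target as a marginal and satisfies (4). The same compactness shows that the union in Theorem 1 is closed. ∎

## Appendix B: Proof of Theorem 3

Convexity and the alphabet bounds are proved in Appendix C.

### A. Achievability

Let a triple satisfy (5). We make three reductions and then run the code.

**Erasure:** Choose $\lambda\in[0,1]$ with $\lambda\Delta=\min\{\Delta^+,R_{12}\}$. Replace $U$ by $(V,U)$, and replace $V$ by a copy that is independently erased with probability $1-\lambda$. This preserves $H(A|W)$ and $I(W;B)$, and turns $\Delta$ into $\lambda\Delta$. By (3), the sum-rate bound in (5) equals $H(A|W)+I(W;B)+\min\{\Delta,R_{12}\}$, so it does not decrease. We may thus assume $0\le\Delta\le R_{12}$.

This step also proves Corollary 4, since $R_{12}\ge\Delta$ makes the last inequality in (2) redundant.

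**Forwarding:** Let $\tau=(R_2-\Lambda)^+$. By (3) and (5), $\tau\le R_{12}-\Delta$, and if $\tau>0$ then $R_1+\tau\le H(A|W)\le H(A)$. A part of $M_2$ of rate $\tau$ can be sent to Decoder 1 and forwarded over the link. It thus suffices to achieve $(R_{12}-\tau,R_1+\tau,R_2-\tau)$. Renaming this nonnegative triple, we have

$$
R_{12}\ge\Delta,\quad R_1\le H(A),\quad R_2\le\Lambda,\quad R_1+R_2\le H(A)+\Gamma. \tag{12}
$$

**Strictness:** If $f$ is constant, (12) gives $R_1=0$ and $R_2\le I(U;B|V)\le I(X;Y_2)$, and Shannon's channel coding theorem applies. Otherwise, an arbitrarily small change of $P_{V,U,X}$ makes $I(V;A)>0$. The three upper bounds in (12) are at least $I(V;A)$, so they are then positive. By continuity and the closedness of $\mathcal C_{\rm BC}$, we may assume that $I(V;A)>0$ and that all inequalities in (12) are strict.

**Error Probability:** Use the code with $(K_1,K_2)=(M_1,M_2)$ and a small $\eta>0$. Every excess in (7) is negative. By Lemma 5(a), replacing the uniform tuple $(F,F',K_1,K_2)$ by its reference version changes the error probability by $o(1)$.

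After this replacement, the sequences of Node 0 and the channel outputs have exactly the reference distribution, jointly with $C$ and the indices. Every excess in (6) is positive. By Lemma 5(b), draws 1, 2 and 3 return the sequences of Node 0 with probability tending to one. On this event the decoders output $h_1(\mathbf A)=M_1$ and $h_2(\mathbf W)=M_2$.

### B. Converse

Take a sequence of codes with vanishing error probability. Apply Lemma 6 with $T=M_{12}$ and $M=M_2$, and put $X=X_I$. Given $X_i$, the output $B_i$ is independent of $(M_1,M_2,\mathbf X,B_{i+1}^n)$. For $I=i$ these variables determine $W$, so the PMF is admissible.

By Fano's inequality, $H(M_1|\mathbf A)$ and $H(M|T,\mathbf B)$ are $o(n)$. Using (8) and (10), and omitting $o(n)$ terms,

$$
\begin{aligned}
nR_1&\le H(\mathbf A)\le nH(A),\\
nR_2&\le I(M;T,\mathbf B)\le H(T)+H(\mathbf B)-H(\mathbf B|T,M)\le n[R_{12}+I(W;B)],\\
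n(R_1+R_2)&\le H(\mathbf A)+H(M|\mathbf A)=n[H(A)+\Gamma]-\mu_A .
\end{aligned}
$$

By (9), $\mu_A\ge n\Delta-H(T|\mathbf B)\ge n(\Delta-R_{12})$, and also $\mu_A\ge0$. Hence (5) holds up to $o(1)$. Lemma 7 and compactness remove this term and show that the union in Theorem 3 is closed. ∎

## Appendix C: Cardinality Bounds and Convexity

Let $\Omega$ stand for $(X_1,X_2,Y)$ in the WAK problem and for $X$ in the SD-BC. The bounds (4) and (5) depend on the PMF only through $P_\Omega$ and the three numbers

$$
H(A|W),\qquad H(B|W),\qquad H(A|V)-H(B|V). \tag{13}
$$

**Lemma 7 (Alphabet Reduction).** *Suppose $\Omega$ takes $N$ values under an admissible PMF. Then some admissible PMF with $|\mathcal V|\le N+3$ and $|\mathcal U|\le N$ has the same $P_\Omega$ and the same numbers (13).*

*Proof.* A polytope of nonnegative vectors defined by $m$ linear equations is the convex hull of its vertices, and each vertex has at most $m$ nonzero entries.

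For each $v$, consider the weights $q\ge0$ with $\sum_uq(u)P_{\Omega|v,u}=P_{\Omega|v}$. These $N$ equations force $\sum_uq(u)=1$, and $P_{U|v}$ satisfies them. Thus $P_{U|v}=\sum_\theta P(\theta|v)q_{v,\theta}$, where each $q_{v,\theta}$ has at most $N$ nonzero entries. Extend the PMF to

$$
P(v)\,P(\theta|v)\,q_{v,\theta}(u)\,P(\omega|v,u).
$$

Then $\Theta$ is independent of $\Omega$ given $V$, and also given $(V,U)$. Replacing $V$ by $(V,\Theta)$ therefore preserves the conditional PMFs of $\Omega$ given $V$ and given $W$. These determine (13) and the Markov chains that define admissibility. Relabeling $U$ separately for each value of the new $V$ gives $|\mathcal U|\le N$.

Now keep $P_{U,\Omega|V}$ fixed. Preserving $P_\Omega$ and (13) imposes $N+3$ linear equations on $P_V$. A vertex of this polytope gives $|\mathcal V|\le N+3$, and the PMF remains admissible. ∎

For convexity, mix two PMFs from the union and record the choice in $V$. The result is again in the union's domain, and $P_\Omega$ and (13) are averaged. In (4), $H(A)$ and $H(B)$ are fixed, and the bounds are affine in (13). Each bound in (2) is $H(A)$ or $H(B)$ plus a linear function of (13) and $R_{12}$. Since entropy is concave, both regions are convex.

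## Appendix D: Proof of Proposition 2

Let $X_1$ be constant, let $Y$ be uniform on $[1:m]$, and let $X_2$ be binary with $\mathbb P(X_2=1|Y=y)=y/(m+1)$. The triple $(0,0,I(X_2;Y))$ satisfies (1) with $V$ constant and $U=Y$.

Suppose it satisfies (1) with some $W=(V,U)$. The sum-rate bound gives $I(X_2;W)\le I(X_2;Y)$. The chain $X_2-W-Y$ gives $I(X_2;W)=I(X_2;Y)+I(X_2;W|Y)$. Hence $I(X_2;W|Y)=0$, and almost surely

$$
\mathbb P(X_2=1|W)=\mathbb P(X_2=1|W,Y)=\frac{Y}{m+1}.
$$

So $Y$ is a function of $W$, and $W$ takes at least $m$ values. ∎

## References

[1] Z. Goldfeld, H. H. Permuter, and G. Kramer, "Duality of a source coding problem and the semi-deterministic broadcast channel with rate-limited cooperation," *IEEE Trans. Inf. Theory*, vol. 62, no. 5, 2016. arXiv:1405.7812.

[2] F. M. J. Willems, "The discrete memoryless multiple access channel with partially cooperating encoders," *IEEE Trans. Inf. Theory*, vol. 29, no. 3, 1983.

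[3] A. H. Kaspi and T. Berger, "Rate-distortion for correlated sources with partially separated encoders," *IEEE Trans. Inf. Theory*, vol. 28, no. 6, 1982.

[4] A. D. Wyner, "On source coding with side information at the decoder," *IEEE Trans. Inf. Theory*, vol. 21, no. 3, 1975.

[5] R. Ahlswede and J. Körner, "Source coding with side information and a converse for degraded broadcast channels," *IEEE Trans. Inf. Theory*, vol. 21, no. 6, 1975.

[6] P. Cuff, H. H. Permuter, and T. M. Cover, "Coordination capacity," *IEEE Trans. Inf. Theory*, vol. 56, no. 9, 2010.

[7] T. Berger and R. W. Yeung, "Multiterminal source encoding with one distortion criterion," *IEEE Trans. Inf. Theory*, vol. 35, no. 2, 1989.

[8] A. Bereyhi, M. Bahrami, M. Mirmohseni, and M. R. Aref, "Empirical coordination in a triangular multiterminal network," arXiv:1305.3778.

[9] S. I. Gelfand and M. S. Pinsker, "Capacity of a broadcast channel with one deterministic component," *Probl. Inf. Transm.*, vol. 16, no. 1, 1980.

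[10] K. Marton, "A coding theorem for the discrete memoryless broadcast channel," *IEEE Trans. Inf. Theory*, vol. 25, no. 3, 1979.

[11] R. Dabora and S. D. Servetto, "Broadcast channels with cooperating decoders," *IEEE Trans. Inf. Theory*, vol. 52, no. 12, 2006.

[12] Y. Liang and G. Kramer, "Rate regions for relay broadcast channels," *IEEE Trans. Inf. Theory*, vol. 53, no. 10, 2007.

[13] R. K. Farsani and W. Yu, "Capacity bounds for broadcast channels with bidirectional conferencing decoders," arXiv:2406.20019.

[14] M. H. Yassaee, M. R. Aref, and A. Gohari, "Achievability proof via output statistics of random binning," *IEEE Trans. Inf. Theory*, vol. 60, no. 11, 2014. arXiv:1203.0730.

[15] M. H. Yassaee, M. R. Aref, and A. Gohari, "Non-asymptotic output statistics of random binning and its applications," arXiv:1303.0695.

[16] J. Muramatsu and S. Miyake, "Construction of Slepian-Wolf source code and broadcast channel code based on hash property," arXiv:1006.5271, and "Multi-terminal codes using constrained-random-number generators," arXiv:1801.02875.

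[17] D. Slepian and J. K. Wolf, "Noiseless coding of correlated information sources," *IEEE Trans. Inf. Theory*, vol. 19, no. 4, 1973.

[18] I. Csiszár and J. Körner, *Information Theory: Coding Theorems for Discrete Memoryless Systems*, 2nd ed. Cambridge Univ. Press, 2011.

[19] G. Kramer, "Teaching IT: An identity for the Gelfand-Pinsker converse," *IEEE Inf. Theory Soc. Newsletter*, vol. 61, no. 4, 2011.

[20] A. Gupta and S. Verdú, "Operational duality between lossy compression and channel coding," *IEEE Trans. Inf. Theory*, vol. 57, no. 6, 2011.

[21] S. Choi, "Distributed source coding with one distortion criterion and correlated messages," arXiv:0908.2174.
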